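# Dual probes far from equilibrium: existence, uniqueness and multistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dual probe is a reservoir whose temperature and chemical potential are both adjusted so that it draws neither charge nor heat from a sample. We study any number of such probes attached to a system of non-interacting electrons. Under a connectivity condition, we prove that the self-consistency equations have a solution at every bias. For nearly energy-independent transmissions the solution is unique, and an iteration converges to it at a rate independent of the bias. In general uniqueness fails: for any two thermostats out of mutual equilibrium and any $n$, we construct a finite sample on which two probes have at least $n$ stable readings.

## 1 Introduction

A conductor driven far from equilibrium has no intrinsic local temperature or chemical potential. These quantities can be defined operationally, by attaching a reservoir and tuning it until it draws no current [1, 2]. The same device is widely used to model inelastic scattering, with one probe for each site of the sample. In both uses one needs to know whether the tuning is possible and whether its outcome is unambiguous.

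Jacquet and Pillet [3] answered both questions positively when each probe has one free parameter, that is, for voltage probes at a common temperature or temperature probes at a common chemical potential. They also gave a geometrically convergent algorithm. They left open the case of *dual probes*, where both parameters float, which had been solved only in linear response [4]. Shastry and Stafford [5] later treated a *single* dual probe at arbitrary bias. They proved that its reading is unique, and that it has a positive temperature unless there is a net population inversion. Their theorem allows interactions in the sample, but it takes the distribution seen by the probe as given. It therefore does not cover probes that feed each other. Beyond linear response, dual probes have otherwise been studied numerically [6] or, when there are many of them, through a Sommerfeld expansion [7].

Here we treat the full non-linear problem for any number of dual probes. We show that existence extends to this setting. Uniqueness holds in two regimes, one of which allows arbitrary bias, but it fails in general as soon as there are two probes. Section 2 sets up the problem and Section 3 states the results. Section 4 proves existence and uniqueness. Section 5 discusses two models, the second of which proves multistability.

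## 2 Framework

We use the Landauer–Büttiker setting of [3], with $k_{\rm B}=h=e=1$. The $N$ terminals are divided into a set $\mathcal P$ of $N_{\rm p}$ probes and a non-empty set $\mathcal T$ of thermostats. Let $t_{ij}(E)\ge0$ be the total transmission from terminal $j$ to terminal $i$ at energy $E$. Reflections do not contribute to the currents, so we set $t_{ii}=0$. Unitarity of the scattering matrix gives

$$a_i(E):=\sum_j t_{ij}(E)=\sum_j t_{ji}(E).\tag{1}$$

Time-reversal invariance is not assumed.

We describe a reservoir by $\theta=(\alpha,\beta)$, where $\alpha=\beta\mu$. With $v(E)=(1,-E)$, its Fermi–Dirac distribution is

$$f_\theta(E)=\big[1+e^{-\theta\cdot v(E)}\big]^{-1},$$

and $\nabla_\theta f_\theta=g_\theta v$ with $g_\theta=f_\theta(1-f_\theta)$. We write $f_i,g_i$ for $f_{\theta_i},g_{\theta_i}$. The stationary currents leaving terminal $i$ (see [8, 9] for rigorous derivations) form the vector

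$$\Phi_i=\sum_j\int t_{ij}\,(f_i-f_j)\,v\,dE.\tag{2}$$

Its first component is the electric current $I_i$. Its second is minus the energy current $J_i+\mu_iI_i$, where $J_i$ is the heat current. By (1), for any set $\mathcal A$ of terminals,

$$\sum_{i\in\mathcal A}\Phi_i=\sum_{i\in\mathcal A,\ j\notin\mathcal A}\int(t_{ji}f_i-t_{ij}f_j)\,v\,dE.\tag{3}$$

In particular, the sum over all terminals vanishes.

In the *dual probe configuration*, the thermostat parameters $\vec\theta_{\rm t}$ are given, with $0<\beta_k<\infty$. The probe parameters $\vec\theta_{\rm p}$ must satisfy the *self-consistency condition*

$$\Phi_i(\vec\theta_{\rm t};\vec\theta_{\rm p})=0,\qquad i\in\mathcal P.\tag{4}$$

Where all temperatures are positive, the Jacobian of $(\Phi_i)_{i\in\mathcal P}$ with respect to $\vec\theta_{\rm p}$ has the quadratic form

$$\mathcal Q(\xi)=\sum_{i,j}\int t_{ij}\,u_i\,(g_iu_i-g_ju_j)\,dE,\tag{5}$$

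where $u_i=\xi_i\cdot v$ for probes and $u_i=0$ for thermostats.

We call a solution *stable* if $\mathcal Q$ is positive definite there. Indeed, large but finite probes relax according to $C_i\dot\theta_i=-\Phi_i$, with positive definite susceptibility matrices $C_i$, and a stable solution is locally attracting for every choice of the $C_i$. Stable solutions are non-degenerate, so they persist under $C^1$-small perturbations of $\Phi$.

## 3 Results

As in [3], we assume:

**(A)** There is an $E_0$ such that all $t_{ij}(E)$ vanish for $E\le E_0$.

**(B)** The $t_{ij}$ are measurable and polynomially bounded.

A shift of the energy origin acts linearly on $\theta$ and preserves stability. We take $E_0=0$ except in the last example.

Call a probe *wide* if $\int E\,a_i\,dE=\infty$. This is the case for energy-independent transmissions, and also for Lorentzian ones. The admissible parameters of probe $i$ form the set

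$$\Theta_i=\mathbb R\times(0,\infty)\ \text{ if $i$ is wide},\qquad\Theta_i=\mathbb R^2\ \text{ otherwise}.$$

By dominated convergence, the currents are finite and continuous on $\Theta=\prod_{i\in\mathcal P}\Theta_i$. For $\mathcal A\subset\mathcal P$, put

$$t_{\mathcal A}=\sum_{i\in\mathcal A,\ j\notin\mathcal A}t_{ij}=\sum_{i\in\mathcal A,\ j\notin\mathcal A}t_{ji}.$$

Our last assumption is:

**(C)** For every non-empty $\mathcal A\subset\mathcal P$ one has $\int t_{\mathcal A}\,dE>0$. If all probes in $\mathcal A$ are wide, then also $\int E\,t_{\mathcal A}\,dE=\infty$.

The first part says that every probe is reached from a thermostat by a chain of links $j\to i$ with $\int t_{ij}\,dE>0$. It is weaker than the direct coupling required in [3]. The second part is void for leads with bounded spectrum.

**Theorem 1.** *Assume (A)–(C). For any number of probes and any thermostat parameters, the set of solutions of (4) in $\Theta$ is non-empty and compact. In particular, if all probes are wide, there is a solution with finite positive temperatures.*

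To compute a solution we use the two-parameter version of the iteration of [3]. Given $\vec\theta_{\rm p}\in\Theta$, define $F(\vec\theta_{\rm p})=(\theta_i')_{i\in\mathcal P}$ by

$$\int a_i\,f_{\theta_i'}\,v\,dE=\sum_j\int t_{ij}\,f_j\,v\,dE.\tag{6}$$

Lemma 4 below shows that $F$ is a well-defined map of $\Theta$ into itself. Its fixed points are the solutions of (4).

**Theorem 2.** *Assume (A)–(C).*

*(1) Suppose there are numbers $\tau_i>0$ and $\varepsilon\ge0$, and a non-negative matrix $P=(P_{ij})_{i,j\in\mathcal P}$ of spectral radius less than one, such that for $E>0$ and $i,j\in\mathcal P$*

$$\tau_i\le a_i(E)\le(1+\varepsilon)\tau_i,\qquad\tau_iP_{ij}\le t_{ij}(E)\le(1+\varepsilon)\tau_iP_{ij}.\tag{7}$$

*Let $\lambda=\operatorname{tr}(1-P)^{-1}$ and suppose $\varepsilon\lambda\le10^{-3}$. Then, for all thermostat parameters, (4) has exactly one solution in $\Theta$. The iterates of $F$ converge to it from every starting point. In a suitable norm on the moments $\int_0^\infty f_i\,v\,dE$, each step multiplies the error by at most $1-1/(2\lambda)$.*

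*(2) Let the transmissions be arbitrary, and let $\theta_0$ have positive temperature. If all thermostat parameters are close enough to $\theta_0$, then (4) has exactly one solution in the whole of $\Theta$. It has positive temperatures and is stable. The iterates of $F$ started at $(\theta_0,\dots,\theta_0)$ converge to it geometrically.*

**Theorem 3.** *Let two thermostats $L,R$ with $\theta_L\ne\theta_R$ and an integer $n\ge1$ be given. There is a time-reversal invariant sample with $2n+8$ levels, coupled by single-channel leads to $L$, $R$ and two wide probes, which satisfies (A)–(C) and for which (4) has at least $n$ stable solutions with positive temperatures.*

**Remarks.** 1. In [3] the readings lie between the extreme thermostat values. Dual probes obey no such bound, since Joule heating can make them hotter than every thermostat [7]. Our substitute for this bound is an estimate of the entropy production.

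2. Negative temperatures must be allowed for probes that are not wide, as observed in [5]. Couple probe 1 with unit transmission to $L$ for $0<E<1$ and to $R$ for $1<E<2$. As $\mu_L\to-\infty$ and $\mu_R\to+\infty$, the mean energy of the incoming particles tends to $3/2$. The mean energy of the emitted particles is at most $1$ when $\beta_1\ge0$, so eventually $\beta_1<0$.

This also shows that the second part of (C) cannot be dropped. Add a probe 2, coupled only to probe 1, with $t_{12}=t_{21}=1$ for $E>2$. Both probes are now wide, and $\Phi_2=0$ forces $\theta_2=\theta_1$. Hence there is no solution in $\Theta$.

3. Theorem 3 is optimal in two respects. Uniqueness always holds for one probe (Lemma 4), and it always holds for equal thermostats (Theorem 2(2)). Theorem 3 also shows that the neighborhood in Theorem 2(2) must depend on the sample. We do not characterize all samples with a unique solution, and we claim no convergence of the iteration outside the two regimes of Theorem 2. The constant $10^{-3}$ has not been optimized.

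## 4 Proofs

Let $\psi(x)=\log(1+e^x)$, so that $f_\theta=\psi'(\theta\cdot v)$. Since $\psi(x)\ge\max(x,0)$,

$$\psi(x)-px\ge|x|\min(p,1-p)\qquad(0\le p\le1).\tag{8}$$

We begin with a single probe. The following is essentially the theorem of [5], for which we give a short variational proof.

**Lemma 4.** *Let $a\ge0$ be polynomially bounded on $(0,\infty)$, with $\int a\,dE>0$. Let $0<\varphi<1$ on $\{a>0\}$, with $\int(1+E)\,a\varphi\,dE<\infty$. Then $\int a(f_\theta-\varphi)v\,dE=0$ has exactly one admissible solution. Here admissible means $\beta>0$ if $\int Ea\,dE=\infty$, and $\theta\in\mathbb R^2$ otherwise.*

*Proof.* The function

$$\Psi(\theta)=\int a\,[\psi(\theta\cdot v)-\varphi\,\theta\cdot v]\,dE$$

is coercive by (8) and lower semicontinuous by Fatou's lemma, so it has a minimizer. On the admissible set it is finite and strictly convex, with gradient $\int a(f_\theta-\varphi)v\,dE$. If $\int Ea\,dE=\infty$, then $\Psi=\infty$ for $\beta<0$, and $\partial_\beta\Psi\to-\infty$ as $\beta\downarrow0$ at fixed $\alpha$. The minimizer is therefore admissible, and it is the only critical point. ∎

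Taking $a=a_i$ and $\varphi=\sum_jt_{ij}f_j/a_i$ shows that $F$ is well defined.

**Existence.** Write $\ell_i=\theta_i\cdot v$ and

$$D_{ij}=\psi(\ell_i)-\psi(\ell_j)-f_j\,(\ell_i-\ell_j).$$

This is the relative entropy of the occupation $f_j$ with respect to $f_i$. It is non-negative and vanishes only where $\ell_i=\ell_j$. By (1), the $\psi$ terms cancel in $\sum_{i,j}t_{ij}D_{ij}$, and the remaining terms add up to $\sum_{i,j}t_{ij}\ell_i(f_i-f_j)$. Hence

$$\sigma:=\sum_i\theta_i\cdot\Phi_i=\sum_{i,j}\int t_{ij}D_{ij}\,dE.\tag{9}$$

This is a form of the known positivity of the entropy production $\sigma$ [8, 9]. We use it as an a priori estimate.

**Lemma 5.** *Let $\vec\theta_{\rm t}$ range over a compact set of positive-temperature parameters. Then the set of pairs $(\vec\theta_{\rm t},\vec\theta_{\rm p})$ with $\vec\theta_{\rm p}\in\Theta$ that solve (4) is compact.*

*Proof.* Consider a sequence of such pairs. By (3) and (4), $\sum_{k\in\mathcal T}\Phi_k=0$. Thus the thermostats together absorb as many particles, and as much energy, as they emit. The emitted fluxes $\int a_kf_k\,dE$ and $\int Ea_kf_k\,dE$ are bounded, and the absorbed fluxes are non-negative. So each $\Phi_k$ is bounded, and therefore so is $\sigma=\sum_{k\in\mathcal T}\theta_k\cdot\Phi_k$.

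Suppose that $\theta_j$ stays bounded along the sequence and that $\int_0^Rt_{ij}\,dE>0$ for some finite $R$. The quantity $\psi(\ell_j)-f_j\ell_j$ is the binary entropy of $f_j$, so it is at most $\log2$. By (8),

$$D_{ij}\ge|\ell_i|\min(f_j,1-f_j)-\log2.$$

On $[0,R]$ the minimum is bounded away from zero. By (9), $\int_0^Rt_{ij}|\theta_i\cdot v|\,dE$ stays bounded. This expression is a norm in $\theta_i\in\mathbb R^2$, so $\theta_i$ stays bounded. The first part of (C) now shows that all probe parameters are bounded.

Pass to a convergent subsequence, and let $\mathcal A$ be the set of wide probes with $\beta_i\to0$. By (3),

$$\sum_{i\in\mathcal A,\ j\notin\mathcal A}\int E\,t_{ji}f_i\,dE=\sum_{i\in\mathcal A,\ j\notin\mathcal A}\int E\,t_{ij}f_j\,dE.$$

The right side stays bounded, because each $j\notin\mathcal A$ either is a probe that is not wide or has $\beta_j$ bounded away from zero. For $i\in\mathcal A$, the function $f_i$ converges pointwise to a positive constant. If $\mathcal A$ were non-empty, Fatou's lemma and the second part of (C) would make the left side diverge. So the limit lies in $\Theta$, and it solves (4) by continuity. ∎

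*Proof of Theorem 1.* First let all thermostats have the same parameter $\theta_0$. At any solution, $\sigma=\theta_0\cdot\sum_{k\in\mathcal T}\Phi_k=0$. By (9), the affine functions $\ell_i$ and $\ell_j$ coincide whenever $\int t_{ij}\,dE>0$. So the only solution is $\theta_i=\theta_0$ for all $i$. At this point (1) turns (5) into

$$\mathcal Q(\xi)=\frac12\sum_{i,j}\int t_{ij}\,g_{\theta_0}(u_i-u_j)^2\,dE,$$

which is positive definite by (C). The Jacobian therefore has positive determinant.

Now join this equilibrium to the given $\vec\theta_{\rm t}$ by a straight segment. By Lemma 5, all solutions along the segment lie in one bounded open set whose closure is contained in $\Theta$. On this set the Brouwer degree of $(\Phi_i)_{i\in\mathcal P}$ is $1$ at equilibrium. By homotopy invariance it is $1$ at $\vec\theta_{\rm t}$, so a solution exists. Compactness follows from Lemma 5. ∎

*Proof of Theorem 2(2).* By Lemma 5 and uniqueness at equilibrium, all solutions in $\Theta$ approach $(\theta_0,\dots,\theta_0)$ as the thermostat parameters approach $\theta_0$. The implicit function theorem then gives uniqueness. Positivity of the temperatures and stability follow by continuity.

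Let $\zeta$ be an eigenvalue of the derivative of $F$ at equilibrium, with complex eigenvector $\xi$, and define $u_i$ as in (5). Differentiating (6) and pairing with $\bar\xi$ gives

$$\zeta\sum_i\int a_ig_{\theta_0}|u_i|^2\,dE=\sum_{i,j}\int t_{ij}\,g_{\theta_0}\bar u_iu_j\,dE.$$

By (1), the modulus of the right side is at most

$$\sum_i\int a_ig_{\theta_0}|u_i|^2\,dE-\frac12\sum_{i,j}\int t_{ij}\,g_{\theta_0}\big(|u_i|-|u_j|\big)^2dE.$$

The last sum is positive by (C), so $|\zeta|<1$. Hence, in a suitable norm, $F$ is a contraction of a small ball around the equilibrium into itself. This remains true for nearby thermostat parameters. ∎

**Uniqueness at arbitrary bias.** The argument of [3] relies on the fact that two Fermi functions with a common $\beta$, or a common $\mu$, differ with a fixed sign pattern. We replace this by the positivity of the following function. For $\beta>0$ and $c\in\mathbb R$, let $\chi_c$ be the indicator of $\{E<c\}$ and set

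$$h_\theta(c)=\int_0^\infty(f_\theta-\chi_c)(E-c)\,dE=\int_0^\infty|f_\theta-\chi_c|\,|E-c|\,dE.$$

This is the excess of $E-c$ over its value in the Fermi sea filled up to $c$. The difference

$$h_{\theta'}(c)-h_\theta(c)=\int_0^\infty(f_{\theta'}-f_\theta)(E-c)\,dE$$

is affine in $c$, and its coefficients are the differences of the two moments. We measure it relative to $h_\theta$, in the spirit of Thompson's metric [10]. The next lemma shows that the two moments control the whole distribution, with a constant independent of temperature and chemical potential.

**Lemma 6.** *For any $\theta,\theta'$ with positive temperatures, the number $d=\sup_c|h_{\theta'}(c)-h_\theta(c)|/h_\theta(c)$ is finite, and for all $c$*

$$\int_0^\infty|f_{\theta'}-f_\theta|\,|E-c|\,dE\le200\,d\,h_\theta(c).\tag{10}$$

*Proof.* All integrals in $E$ are over $(0,\infty)$. We first prove an infinitesimal version. If $u$ is affine and $|\int g_\theta u\,(E-c)\,dE|\le h_\theta(c)$ for all $c$, then

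$$\int g_\theta|u|\,|E-c|\,dE\le175\,h_\theta(c)\quad\text{for all }c.\tag{11}$$

By scaling we may take $\beta=1$, and we drop the index $\theta$. Put $m=\max(\mu,0)$, $z=e^{\mu-m}$ and $x=E-m$. For $E>0$ one has $\rho:=e^{-|E-\mu|}=ze^{-|x|}$, and

$$\rho/2\le\min(f,1-f)\le\rho,\qquad\rho/4\le g\le\rho.$$

It follows that

$$h(m)\le2z,\qquad h(m-1)\le3z.$$

In the second bound, the region $x>0$ contributes at most $2z$. The region $x<0$ occurs only when $z=1$, and contributes at most $\frac12+e^{-1}$.

For a lower bound, put $y=c-m$ and keep only the region $x>0$:

$$h(c)\ge\frac z2\,k(y),\qquad k(y)=\int_0^\infty e^{-x}|x-y|\,dx\ge\max(\log2,|y-1|).\tag{12}$$

The last inequality holds because $k$ is minimal at the median $y=\log2$, where it equals $\log2$, and by Jensen's inequality. In particular $h(c)$ is bounded below by a positive multiple of $1+|c|$, so $d$ is finite.

Write $u=(p-q)(x+1)+(2q-p)x$ and $U=\int gu^2\,dE$. The hypothesis at $c=m-1$ and $c=m$ gives

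$$U\le z\big(3|p-q|+2|2q-p|\big)\le z\big(5|p|+7|q|\big)\le z\sqrt{74\,(p^2+q^2)}.$$

On the other hand,

$$U\ge\frac z4\int_0^\infty e^{-x}u^2\,dx=\frac z4(p^2+q^2).$$

Hence $U\le296z$. Next, $\int g\,(E-c)^2dE\le z(4+2y^2)$, and

$$\sqrt{4+2y^2}\le\sqrt6+\sqrt2\,|y-1|\le5k(y).$$

By the Cauchy–Schwarz inequality and (12), the left side of (11) is at most $5\sqrt{296}\,z\,k(y)\le175\,h(c)$. This proves (11).

If $d\ge1/50$, the triangle inequality bounds the left side of (10) by

$$h_{\theta'}+h_\theta\le(2+d)h_\theta\le101\,d\,h_\theta.$$

If $d<1/50$, use Lemma 4 with $a=1$ to define $\theta_s$, for $0\le s\le1$, as the parameter with the same moments as $(1-s)f_\theta+sf_{\theta'}$. This path is $C^1$ by the inverse function theorem. Moreover $h_{\theta_s}=(1-s)h_\theta+sh_{\theta'}$ lies between $(1-d)h_\theta$ and $(1+d)h_\theta$. We have $\partial_sf_{\theta_s}=g_{\theta_s}u_s$ with $u_s$ affine, and

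$$\Big|\int g_{\theta_s}u_s\,(E-c)\,dE\Big|=|h_{\theta'}(c)-h_\theta(c)|\le\frac d{1-d}\,h_{\theta_s}(c).$$

Apply (11) at $\theta_s$ and integrate over $s$. This gives (10), since $175\,(1+d)/(1-d)<200$. ∎

*Proof of Theorem 2(1).* All probes are wide. Let $\vec\theta^{\,\star}_{\rm p}$ be a solution, given by Theorem 1, and write $h_i=h_{\theta_i^\star}$. Conditions (4) and (1) give

$$\int a_i(f_i^\star-\chi_c)(E-c)\,dE=\sum_j\int t_{ij}(f_j^\star-\chi_c)(E-c)\,dE,$$

where $f_j^\star=f_j$ for thermostats. Every integrand is non-negative. Dropping the thermostat terms and using (7), we obtain for each $c$ the componentwise inequality

$$\tilde Ph\le h,\qquad\tilde P=P/(1+\varepsilon).$$

Let $G=\sum_{n\ge0}\tilde P^n$ and $H=Gh$. We claim that

$$h\le H\le\lambda h.\tag{13}$$

The first inequality is clear. For the second, let $\pi_{ij}$ be the total $\tilde P$-weight of the paths from $i$ that stop at their first visit to $j$, with $\pi_{jj}=1$. Then $G_{ij}=\pi_{ij}G_{jj}$ and $G_{ik}\ge\pi_{ij}G_{jk}$. This gives the standard inequality $G_{ij}G_{jk}\le G_{jj}G_{ik}$. Summing over $j$, we get $G^2\le(\operatorname{tr}G)\,G\le\lambda G$ entrywise. Since $h=Gr$ with $r=(1-\tilde P)h\ge0$, the claim follows.

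Now take any $\vec\theta_{\rm p}\in\Theta$ and let $\vec\theta_{\rm p}^{\,\prime}=F(\vec\theta_{\rm p})$. Put

$$\delta=\max_{i\in\mathcal P}\ \sup_c\frac{|h_{\theta_i}(c)-h_i(c)|}{H_i(c)},$$

and define $\delta'$ in the same way from $\vec\theta_{\rm p}^{\,\prime}$. These are norms of the differences of moments from those of the solution. By (13) and Lemma 6,

$$\int|f_{\theta_i}-f_i^\star|\,|E-c|\,dE\le200\,\lambda\delta\,h_i(c),$$

and likewise for the primed quantities. Subtracting the fixed point equation from (6) removes the thermostats:

$$\int a_i(f_{\theta_i'}-f_i^\star)(E-c)\,dE=\sum_{j\in\mathcal P}\int t_{ij}(f_{\theta_j}-f_j^\star)(E-c)\,dE.$$

Divide by $\tau_i$ and use (7) to split each transmission into a constant and a remainder. This gives

$$|h_{\theta_i'}-h_i|\le\delta\,(PH)_i+200\,\varepsilon\lambda\,\big[\delta'h_i+\delta\,(Ph)_i\big].$$

Here $Ph\le(1+\varepsilon)h$ and $PH=(1+\varepsilon)(H-h)\le H-h+\varepsilon\lambda h$. Since $\varepsilon\le\varepsilon\lambda\le10^{-3}$, we have $\varepsilon\lambda+200\,\varepsilon\lambda(2+\varepsilon)<\frac12$. Therefore

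$$|h_{\theta_i'}-h_i|\le\max(\delta,\delta')\Big(H_i-\frac{h_i}2\Big)\le\max(\delta,\delta')\Big(1-\frac1{2\lambda}\Big)H_i.$$

It follows that $\delta'\le(1-\frac1{2\lambda})\delta$. Any other fixed point thus has $\delta=0$, and equals $\vec\theta^{\,\star}_{\rm p}$ by Lemma 4. The moments of the iterates converge at the stated rate. The parameters converge as well, because the moment map is an injective local diffeomorphism. ∎

**Remark.** For the one-parameter probes of [3], the first part of (C) already gives uniqueness, with no restriction to the range of the thermostat values. Given two solutions of the voltage probe problem, let $\mathcal A=\{i:\mu_i>\mu_i'\}$. If $\mathcal A$ is non-empty, (3) shows that $\sum_{i\in\mathcal A}I_i$ is strictly larger for the first solution than for the second. This is impossible, since both sums vanish, and the roles of the two solutions can be exchanged. For temperature probes, use $\mathcal A=\{i:\beta_i<\beta_i'\}$ and $J_i$. By Theorem 3, no such argument exists for dual probes.

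## 5 Examples

Our first example is a chain of $N_{\rm p}$ probes between two thermostats, with only neighboring terminals coupled. Suppose that each link has a transmission between $\tau$ and $(1+\varepsilon)\tau$ for $E>0$, and is otherwise arbitrary. Then (7) holds with $\tau_i=2\tau$ and $P_{i,i\pm1}=\frac12$. The diagonal entries of $(1-P)^{-1}$ are $2i(N_{\rm p}+1-i)/(N_{\rm p}+1)$, so $\lambda=N_{\rm p}(N_{\rm p}+2)/3$. Hence, if

$$\varepsilon\le\frac{3\cdot10^{-3}}{N_{\rm p}(N_{\rm p}+2)},$$

the temperature and voltage profiles are unique for all thermostat temperatures and all biases. For $\varepsilon=0$ the problem is linear in the moments, as is the approximation used in [7].

Our second example proves Theorem 3. Two probes are held at slightly different potentials and are joined by resonances whose conductance oscillates with the temperature. Their Joule heating then oscillates too. Each probe is also cooled at an almost constant rate by a resonant refrigerator of the kind proposed in [11]. Heating and cooling balance at many temperatures.

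In Steps 1–3 we let the measures $t_{ij}\,dE=t_{ji}\,dE$ be finite sums of point masses, for which (2) and (5) still make sense. Step 4 replaces the point masses by a genuine sample.

Choose the energy origin so that $\theta_L+\theta_R=(0,2b)$, where $b=(\beta_L+\beta_R)/2$. Put $\mathsf f(y)=(1+e^y)^{-1}$, $\mathsf g=-\mathsf f'$ and $f_*(E)=\mathsf f(bE)$. Since $\theta_L\ne\theta_R$, the value $f_*(E)$ lies strictly between $f_L(E)$ and $f_R(E)$ at all energies but at most one. The probes are labeled $1$ and $2$, and $i'$ denotes the probe other than $i$.

*Step 1: the link between the probes.* For $\Lambda>1$, let $t_{12}\,dE$ be the even measure

$$\nu=\sum_{k=1}^n\Lambda^{-k}\big(\delta_{\Lambda^{-k}}+\delta_{-\Lambda^{-k}}\big).$$

Define

$$K(\beta)=(\beta-b)\int\mathsf g(\beta E)\,d\nu=2\Big(1-\frac b\beta\Big)\sum_{k=1}^n\beta\Lambda^{-k}\,\mathsf g(\beta\Lambda^{-k}).$$

The function $y\,\mathsf g(y)$ vanishes at $0$ and at $\infty$. So, as $\Lambda\to\infty$,

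$$K(\Lambda^k)\to2\mathsf g(1),\qquad K(\Lambda^{k-1/2})\to0\qquad(k=1,\dots,n).$$

Fix $\Lambda$ large and, by Sard's theorem, choose a regular value $\kappa$ of $K$ close to $\mathsf g(1)$. Each interval $(\Lambda^{k-1/2},\Lambda^k)$ then contains a point where $K=\kappa$ and $K'>0$.

For $c>0$, put $c_1=c$ and $c_2=-c$, and consider the probe states

$$f_i(E)=\mathsf f\big(bc_i+\beta(E-c_i)\big),\qquad i=1,2.$$

They satisfy $f_i(c_i)=f_*(c_i)$ and $f_2(E)=1-f_1(-E)$. Thus $f_1-f_2$ is even, and $\int E(f_1-f_2)\,d\nu=0$.

The current $I_c(\beta)=\int(f_1-f_2)\,d\nu$ satisfies $I_c/(2c)\to K$ as $c\to0$, in $C^1$ on compact sets. For small $c$ there are therefore $n$ distinct values $\beta>0$, close to those found above, with $I_c(\beta)=2c\kappa$ and $I_c'(\beta)>0$. With $q=-2c^2\kappa$, the corresponding $n$ states solve

$$f_i(c_i)=f_*(c_i),\qquad\int(E-c_i)(f_i-f_{i'})\,d\nu=q,\qquad i=1,2.\tag{14}$$

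We regard (14) as four equations for $(\theta_1,\theta_2)$.

*Step 2: non-degeneracy.* The link contributes to (5) the form

$$\mathcal Q_\nu=\int(u_1-u_2)(g_1u_1-g_2u_2)\,d\nu.$$

Let $V$ be the subspace on which $u_i(c_i)=0$ for $i=1,2$, so that $u_i=r_i(E-c_i)$. Since $g_2(E)=g_1(-E)$, on $V$ we have

$$\mathcal Q_\nu=A(r_1^2+r_2^2)-2Br_1r_2,$$

where

$$A=\int g_1(E-c)^2\,d\nu,\qquad B=\int g_1(E^2-c^2)\,d\nu.$$

The two eigenvalues of this form are

$$A-B=-2c\int g_1(E-c)\,d\nu=c\,I_c'(\beta),\qquad A+B=2\int g_1E(E-c)\,d\nu.$$

The first is positive by Step 1. The second tends to $2\int\mathsf g(\beta E)E^2\,d\nu>0$ as $c\to0$. Fix $c$ so small that $\mathcal Q_\nu$ is positive definite on $V$ at all $n$ states, and such that $f_L(c_i)\ne f_R(c_i)$ for $i=1,2$.

A vector in the kernel of the Jacobian of (14) lies in $V$, by the first pair of equations. It satisfies $\mathcal Q_\nu=0$, by the second pair. So the kernel is trivial, and the $n$ solutions of (14) are non-degenerate.

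*Step 3: the contacts with the thermostats.* For small $s>0$, couple probe $i$ to $L$ and $R$ at each of the two energies $c_i\pm s$, with total mass $s^{-3/2}$ at each energy. Divide this mass between $L$ and $R$ so that the weighted mean of $f_L$ and $f_R$ at $c_i\pm s$ equals

$$f_*(c_i)\pm\tfrac12q\,s^{1/2}.$$

For small $s$ this is possible with positive weights, because $f_*(c_i)$ lies strictly between $f_L(c_i)$ and $f_R(c_i)$.

Testing against the functions $1$ and $E-c_i$, we see that $\Phi_i=0$ is equivalent to the two equations

$$\tfrac12\big[f_i(c_i+s)+f_i(c_i-s)\big]-f_*(c_i)+\tfrac12s^{3/2}\int(f_i-f_{i'})\,d\nu=0,$$

$$s^{-1/2}\big[f_i(c_i+s)-f_i(c_i-s)\big]-q+\int(E-c_i)(f_i-f_{i'})\,d\nu=0.$$

As $s\to0$, this system converges to (14), in $C^1$ on compact sets of $(\theta_1,\theta_2)$. By Step 2, it has $n$ solutions converging to those of (14).

At these solutions, with a constant $\gamma>0$ independent of $s$,

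$$\mathcal Q=\mathcal Q_\nu+s^{-3/2}\sum_{i,\pm}g_i(c_i\pm s)\,u_i(c_i\pm s)^2\ \ge\ \mathcal Q_\nu+\gamma s^{-3/2}\sum_iu_i(c_i)^2.$$

The form $\mathcal Q_\nu$ converges to one that is positive definite on $V$. The last sum vanishes only on $V$, and its coefficient diverges. By compactness of the unit sphere, $\mathcal Q$ is positive definite for small $s$. Fix such an $s$. We now have $n$ stable solutions.

*Step 4: a finite sample.* The model consists of $2n+8$ point masses. The $k$-th has an energy $e_k$ and a mass $w_k>0$, and it joins two terminals $i_k,j_k$. Stable solutions persist, so we may move the energies slightly to make them distinct. Choose $E_0<\min_ke_k$.

Take the sample Hamiltonian $H_{\mathcal S}=\operatorname{diag}(e_k)$. For $\eta>0$, let $W$ be the $(2n+8)\times4$ matrix whose $k$-th row has the entry $\sqrt{\eta w_k/\pi}$ in columns $i_k$ and $j_k$, and zeros elsewhere. For $E>E_0$, take the usual wide-band scattering matrix [12],

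$$S(E)=1-\mathrm i\,W^{\mathsf T}\Big(E-H_{\mathcal S}+\tfrac{\mathrm i}2WW^{\mathsf T}\Big)^{-1}W.$$

It is unitary and symmetric, and $t_{ij}=|S_{ij}|^2$ for $i\ne j$.

For small $\eta$, the matrix $H_{\mathcal S}-\frac{\mathrm i}2WW^{\mathsf T}$ has the simple eigenvalues

$$z_k=e_k-\mathrm i\eta w_k/\pi+O(\eta^2),$$

and its spectral projections are within $O(\eta)$ of the coordinate projections. Hence, for $i\neq j$,

$$\eta^{-1/2}S_{ij}(E)=-\frac{\mathrm i}\pi\sum_k\big(w_k^{ij}+O(\eta)\big)\frac{\eta^{1/2}}{E-z_k}.$$

Here $w_k^{ij}=w_k$ if $\{i,j\}=\{i_k,j_k\}$, and $w_k^{ij}=0$ otherwise. The error terms do not depend on $E$.

As $\eta\to0$, the measure $\eta|E-z_k|^{-2}dE$ converges to $(\pi^2/w_k)\,\delta_{e_k}$ against bounded continuous functions. The cross terms tend to zero in $L^1$, since they are products of functions that are bounded in $L^2$ and concentrate at different points. Therefore

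$$\eta^{-1}t_{ij}(E)\,dE\ \longrightarrow\ \sum_kw_k^{ij}\,\delta_{e_k}.$$

For $\theta$ in a compact set with $\beta>0$, the functions $f_\theta v$ and their $\theta$-derivatives are uniformly bounded and equicontinuous on $[E_0,\infty)$. So $\eta^{-1}\Phi$ converges, locally in $C^1$, to the currents of the point-mass model. For small $\eta$, the sample thus has $n$ stable solutions with positive temperatures.

Finally, (A) and (B) hold by construction. As $E\to\infty$,

$$E^2\,t_{iL}(E)\to\big[(W^{\mathsf T}W)_{iL}\big]^2>0\qquad(i=1,2).$$

Both probes are therefore wide, and (C) holds. This proves Theorem 3. ∎

Because the solutions are stable, they survive small changes of the levels, the couplings and the thermostat parameters. Multistability thus occurs on an open set of parameters.
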